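\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cX{\mathcal{X}}
\def\fg{\mathfrak{g}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Short matrix Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a power saving for incomplete $n\times n$ matrix Kloosterman sums, for every $n\geq2$ and every modulus, when the entries run up to an arbitrarily small power of the modulus. For $n=1$ this is a well known open problem. The main tool is a bound for twisted averages along unipotent flows that needs no equidistribution.
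\end{abstract}

\section{Introduction}

This paper is about cancellation in the incomplete sums
\begin{equation}\label{eq:K}
K_n(A,B;q;\cB)=\sum_{\substack{X\in\cB\cap\Z^{n\times n}\\ \gcd(\det X,q)=1}}\psi\bigl((AX+X^{-1}B)/q\bigr).
\end{equation}
Here $\cB\subset[-H,H]^{n\times n}$ is a box (a product of intervals), $X^{-1}$ is the inverse modulo $q$, and $\psi(X)=e(\Tr X)$ with $e(t)=e^{2\pi it}$. The matrix $B$ is integral, while $A$ may be any real matrix. We ask how small $H$ can be if one wants to save a power of $H$ over the trivial bound $H^{n^2}$.

The complete sums, taken over $GL_n(\Z/q\Z)$, govern the distribution of the pairs $(X,X^{-1})$ and that of primitive rational points on horospheres \cite{HL,EMSS,ELS}. After a first estimate in \cite{FHLOS} they were bounded by Erd\'elyi and T\'oth \cite{ET} for prime moduli, and by Erd\'elyi, T\'oth and Z\'abr\'adi \cite{ETZ} and El-Baz, Lee and Str\"ombergsson \cite{ELS} for prime powers. Such bounds apply to \eqref{eq:K} by completion. However, even square root cancellation in all complete sums would only give $q^{n^2/2+\eps}$, which is trivial for $H\leq q^{1/2}$.

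For $n=1$ this barrier is classical. Hooley's Hypothesis $R^*$ \cite{Hooley} predicts a power saving for $H=q^\kappa$ with any $\kappa>0$. For general $q$ and small $\kappa$ the methods of Karatsuba, Korolev and Bourgain--Garaev save a power of $\log q$, see \cite{BG}. More history and a function field analogue can be found in \cite{SS}. We show that for matrices the power saving holds unconditionally.

To state the results let $\gcd(B,q)$ be the greatest common divisor of $q$ and the entries of $B$, and put
\[
q_B=q/\gcd(B,q).
\]

\begin{thm}\label{thm:main}
For every $n\geq2$ there is $0<\delta_n\leq 1/2$ such that for all $q,H\geq1$, $A\in\R^{n\times n}$, $B\in\Z^{n\times n}$ and all boxes $\cB\subset[-H,H]^{n\times n}$ we have
\[
K_n(A,B;q;\cB)\ll_{n,\eps}(qH)^\eps H^{n^2}\min(H,q_B)^{-\delta_n}.
\]
In particular, if $\gcd(B,q)=1$ and $H\leq q$ then
\[
K_n(A,B;q;\cB)\ll_{n,\eps}q^\eps H^{n^2-\delta_n}.
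\]
\end{thm}

For $2\times2$ matrices the exponent is explicit.

\begin{thm}\label{thm:two}
Under the same assumptions $K_2(A,B;q;\cB)\ll_\eps(qH)^\eps\bigl(H^{7/2}+H^4/q_B\bigr)$.
\end{thm}

\begin{rem}
Nothing is assumed about the factorization of $q$ or the rank of $B$. Both bounds remain true if the terms of \eqref{eq:K} are multiplied by any function of $\det X$ of absolute value at most $1$. On the other hand, the proofs use that the entries of $X$ are small, so they do not cover short boxes in arbitrary position. For $n\geq3$ they give a very small $\delta_n$.
\end{rem}

Let $\cX$ be the set of matrices with entries in $\{1,\dots,H\}$ that are invertible modulo $q$.

\begin{cor}\label{cor:equi}
Fix $n\geq2$ and $0<\kappa\leq1$, and let $H$ be an integer with $q^\kappa\leq H\leq q$.
\begin{enumerate}
\item The points $(X/H,\,X^{-1}/q \bmod 1)$, $X\in\cX$, have discrepancy $O_{n,\kappa}(H^{-\delta_n/3})$ in $[0,1]^{2n^2}$.
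\item Fix $k\geq(2n^2+1)/(\kappa\delta_n)$. As $q\to\infty$ through the primes, every matrix modulo $q$ has $(1+o(1))(\#\cX)^kq^{-n^2}$ representations as $X_1^{-1}+\dots+X_k^{-1}$ with $X_i\in\cX$.
\end{enumerate}
\end{cor}

In $SL_{2n}(\Z)\backslash SL_{2n}(\R)$ the matrices $\sm I{X/q}0I\sm{q^{-1}I}00{qI}$ and $\sm I0{X^{-1}/q}I$ represent the same point \cite[Section 2]{ELS}. Thus the first part says that for square blocks the equidistribution theorem of \cite{EMSS,ELS} already holds for the primitive rational points in a cube of side $q^{\kappa-1}$ at the origin of the horosphere. No smaller exponent is possible, as the points are $1/q$ apart. The second part is a matrix version of a problem of Erd\H os and Graham, for which Glibichuk \cite{Gl} uses $O(\kappa^{-2})$ summands when $n=1$. Counting shows that the order $1/\kappa$ is optimal.

\medskip
For $n\geq3$ we deduce Theorem \ref{thm:main} from a statement about flows. Let $G\leq SL_N(\R)$ be a closed subgroup with Lie algebra $\fg$, let $\Gamma=G\cap SL_N(\Z)$, and let $\iota\colon SL_2(\R)\to G$ be a continuous homomorphism. Put
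\[
u_t=\iota\sm1t01,\qquad a_T=\iota\sm T00{1/T},\qquad \fg_j=\{Y\in\fg\mid a_TYa_T^{-1}=T^jY\text{ for all }T>0\}.
\]
We assume that
\begin{equation}\label{eq:root}
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,\qquad\dim\fg_2=1,
\end{equation}
as is the case for a long root of a split simple group. Let $\dist$ be a left invariant Riemannian distance on $G$ (infinite between different components), and let $\cC(Q)=\{\Gamma g\mid |g|\leq Q\}$. Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the distance to the nearest integer point.

\begin{thm}\label{thm:flow}
Assume \eqref{eq:root}. There is a constant $C$ with the following property. Let $Q\geq2$, $L\geq Q^C$ and $\lambda\in\R$ with $|\lambda|\geq1/Q$. Let $f$ be a function on $\Gamma\backslash G$ with $|f|\leq1$ and $|f(yg)-f(y)|\leq Q\dist(1,g)$ for all $y,g$. Then for every $x\in\Gamma\backslash G$
\[
\frac1L\int_0^Lf(xu_t)e(-\lambda t)\,dt\ll\frac1Q+\sup_{1\leq T\leq Q^C}\frac1L\meas\{t\in[0,L]\mid xu_ta_T\notin\cC(Q)\}.
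\]
Both $C$ and the implied constant depend only on $G$, $\iota$ and $\dist$.
\end{thm}

Twisted horocycle integrals were bounded by Venkatesh \cite{Ve}, using effective equidistribution and mixing, and by Flaminio, Forni and Tanis \cite{FFT}. For flows that are not horospherical, effective equidistribution is a deep matter, see \cite{St,LMW,Yang} for some of the known cases. Theorem \ref{thm:flow} avoids it. It asks only for non-divergence, and the orbit may well stay close to a closed orbit of a smaller group. This uniformity is what we need, since we have no Diophantine information on our starting points.

Section \ref{sec:red} reduces the problem to matrices of fixed determinant and settles $n=2$. Section \ref{sec:back} collects facts on lattices and theta functions. Theorem \ref{thm:flow} is proved in Section \ref{sec:flow}, which can be read on its own. Section \ref{sec:bounds} contains the proofs of Theorem \ref{thm:main} and its corollary.

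Several ingredients come from earlier work. The divisor argument of Lemma \ref{lem:inv} is standard for modular hyperbolas, compare \cite{CG}. Theta sums are viewed as functions on a homogeneous space as in \cite{Ma}, and are truncated in the cusp as in \cite{EMM}. The shearing of nearby unipotent orbits is Ratner's \cite{Ra}. The covering argument that we combine with it is in the spirit of the entropy argument of Margulis and Tomanov \cite{MT} and of the dimension increments in \cite{LMW}.

\section{Reduction to a fixed determinant}\label{sec:red}

We may assume that $q_B>1$ and that $H\geq2$ is an integer. The letter $v$ always denotes an integer coprime to $q$, so $v\neq0$, and $\bar v$ is an inverse of $v$ modulo $q$. If $X$ and $B$ have rows $x_i$ and $b_i$, and $\det X=v$, then
\begin{equation}\label{eq:adj}
\Tr(X^{-1}B)\equiv\bar v\Tr(\adj(X)B)=\bar v\sum_{i=1}^n\det(x_1,\dots,x_{i-1},b_i,x_{i+1},\dots,x_n)\pmod q.
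\end{equation}
So the phase is a polynomial on each surface $\det X=v$. We will bound the sum over $v$ of the absolute values of the sums over these surfaces. This is why a factor depending on $\det X$ does no harm.

\subsection{Two elementary observations}

Let $\varphi$ be a Schwartz function on $\R$ that is positive on $[-1,1]$, and let $I\subset[-H,H]$ be an interval. For integers $x$ we have
\begin{equation}\label{eq:smooth}
1_I(x)=\varphi(x/H)\int_0^1g(\beta)e(\beta x)\,d\beta,\qquad g(\beta)=\sum_{y\in I\cap\Z}\frac{e(-\beta y)}{\varphi(y/H)},
\end{equation}
and $\int_0^1|g|\ll_\varphi\log H$ by partial summation. The factor $e(\beta x)$ can be absorbed in the real matrix $A$. Hence the sharp cut-off for any entry may be replaced by $\varphi(x/H)$ at the cost of a logarithm.

The modulus enters through the following lemma.

\begin{lem}\label{lem:inv}
Let $a\in\Z$, $V\geq1$, $\eta>0$ and $\beta\in\R$.
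\begin{enumerate}
\item If $q\nmid a$ then $\#\{|v|\leq V\mid\|a\bar v/q\|\leq\eta\}\ll(qV)^\eps(\eta V+1)$.
\item In all cases $\#\{|v|\leq V\mid\|a\bar v/q+\beta\|\leq\eta\}\ll(qV)^\eps\bigl(\eta^{1/2}V+V\gcd(a,q)/q+1\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\eta\leq1$ and $|a|\leq q$. In the first case $a\bar v\equiv y\pmod q$ with $|y|\leq\eta q$. Thus $vy=a+jq\neq0$ with $|j|\leq\eta V+1$, and the divisor bound applies.

For the second, choose $1\leq k\leq\eta^{-1/2}$ with $\|k\beta\|\leq\eta^{1/2}$. Then $\|ka\bar v/q\|\leq2\eta^{1/2}$, and we are done unless $q\mid ka$. In that case $q_0=q/\gcd(a,q)\leq\eta^{-1/2}$, and the condition leaves at most three classes for $v$ modulo $q_0$.
\end{proof}

\subsection{The case $n=2$}

\begin{proof}[The proof of Theorem \ref{thm:two}]
View $X$ as a vector $x\in\Z^4$. By \eqref{eq:adj} the phase is $\alpha_v\cdot x$, where $\alpha_v=(a+\bar vb)/q$, $a\in\R^4$, and the coordinates of $b$ are the entries of $B$ up to sign. By \eqref{eq:smooth} it suffices to bound $\sum_{|v|\leq2H^2}|S(v)|$, where
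\[
S(v)=\int_0^1\sum_{x\in\Z^4}e^{-\pi|x|^2/H^2}e\bigl(\theta(x_1x_4-x_2x_3-v)+\alpha_v\cdot x\bigr)\,d\theta.
\]
We use Kloosterman's form of the circle method \cite[Chapter 20]{IK}. In the Farey dissection of order $H$ we have $\theta=h/c+\zeta/H^2$ with $c\leq H$ and $|\zeta|\leq H/c$. For given $c$ and $\zeta$, the inverse $\bar h$ of $h$ modulo $c$ runs over the reduced classes in an interval. Apply Poisson summation modulo $c$, and put $\eta=c(1+\zeta^2)^{1/2}/H\leq\sqrt2$. The frequency $m\in\Z^4$ contributes $(H/c)^4$ times the Gauss sum $c^2e(-\bar h(m_1m_4-m_2m_3)/c)$ times a Gaussian integral. This integral does not depend on $h$ and has absolute value
\[
(1+\zeta^2)^{-1}\exp(-\pi|c\alpha_v-m|^2/\eta^2).
\]
By completion and Weil's bound the sum over $h$ is $O(c^{1/2+\eps}\gcd(v,c)^{1/2})$. Hence
\begin{equation}\label{eq:Sv}
S(v)\ll H^{2+\eps}\sum_{c\leq H}\frac{\gcd(v,c)^{1/2}}{c^{3/2}}\int_{|\zeta|\leq H/c}\exp(-\|c\alpha_v\|^2/\eta^2)\frac{d\zeta}{1+\zeta^2}.
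\end{equation}

There is $k\in\Z^4$ with $|k|\ll q^\eps$ and $\gcd(k\cdot b,q)=\gcd(B,q)$. This follows by M\"obius inversion over the divisors $d$ of $q_B$, since a sublattice of index $d$ has $Y^4/d+O(Y^3)$ points in $[1,Y]^4$. Now $\|c\alpha_v\|\leq j\eta$ implies $\|ck\cdot\alpha_v\|\leq j|k|\eta$. For each $d\mid c$ coprime to $q$ write $v=dv'$, and apply the second part of Lemma \ref{lem:inv} to $v'$ for $j=1,2,\dots$. Since $\eta\geq c/H$, we get
\[
\sum_{|v|\leq2H^2}\gcd(v,c)^{1/2}\exp(-\|c\alpha_v\|^2/\eta^2)\ll(qH)^\eps H^2\Bigl(\eta^{1/2}+\frac{\gcd(c,q_B)}{q_B}\Bigr).
\]
Inserting this in \eqref{eq:Sv} gives
\[
\sum_{|v|\leq 2H^2}|S(v)|\ll(qH)^\eps H^4\sum_{c\leq H}c^{-3/2}\Bigl(\frac{c^{1/2}}{H^{1/2}}+\frac{\gcd(c,q_B)}{q_B}\Bigr),
\]
and the theorem follows.
\end{proof}

For $n\geq3$ the phase \eqref{eq:adj} is no longer linear, and no classical Kloosterman sums appear. Theorem \ref{thm:flow} will take the place of Weil's bound.

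\section{Technical background}\label{sec:back}

In this section $n\geq3$, vectors are rows, and $1\leq R\leq H^{1/2}$ is a parameter.

\subsection{The last $n-2$ rows}

Let $Z=(x_3,\dots,x_n)$ with $x_i\in\Z^n\cap[-H,H]^n$. Let $U$ be the real span of these vectors, and $D=|x_3\wedge\dots\wedge x_n|\ll H^{n-2}$. Define the antisymmetric integral matrix $\omega=\omega_Z$ by
\[
r\cdot(s\omega)=\det(r,s,x_3,\dots,x_n).
\]
If $D\neq0$ then $\omega$ vanishes on $U$ and acts on the plane $U^\perp$ as $D$ times a rotation by a right angle. We call $Z$ \emph{good} if
\begin{enumerate}
\item[(i)] $D\neq0$, and the lattice $U\cap\Z^n$ has covolume at least $H^{n-2}/R$,
\item[(ii)] all non-zero vectors of $U^\perp\cap\Z^n$ have length at least $H^{(n-2)/2}/R$.
\end{enumerate}

We use two standard facts. A lattice of rank $m$ and covolume $\Delta$ that contains $m$ independent vectors of length $O(H)$ has $O(H^m/\Delta)$ vectors of length $O(H)$. By Schmidt \cite{Sch}, $\Z^n$ has $O(Y^n)$ primitive sublattices of a given rank with covolume at most $Y$. For a primitive vector $w$ the lattice $w^\perp\cap\Z^n$ has covolume $|w|$. So if it contains $n-1$ independent vectors of length $O(H)$, then
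\begin{equation}\label{eq:perp}
\#\{Z\mid U\subset w^\perp\}\ll(H^{n-1}/|w|)^{n-2}.
\end{equation}

\begin{lem}\label{lem:good}
All but $O(H^{n(n-2)}/R^2)$ of the $Z$ are good. If $Z$ is good then all non-zero vectors of $U\cap\Z^n$ have length $\gg H/R$.
\end{lem}

\begin{proof}
Put $m=n-2$. The proportion of $Z$ with $D=0$ is $O(1/H)$. The number of $Z$ with $D\neq 0$ for which $U\cap\Z^n$ has covolume between $Y/2$ and $Y$ is $O(Y^n(H^m/Y)^m)$. Summing over dyadic $Y\leq H^m/R$ deals with (i).

Suppose that (i) holds and that a primitive $w$ violates (ii). Then $|w|$ is at most the covolume of $U\cap\Z^n$, so $w^\perp\cap\Z^n$ contains a vector outside $U$ at distance at most $1$ from $U$. Reducing it modulo the $x_i$ we see that \eqref{eq:perp} applies. The sum of \eqref{eq:perp} over $|w|<H^{m/2}/R$ is $O(H^{nm}/R^2)$.

The last claim follows from (i) and Minkowski's second theorem, as all successive minima of $U\cap\Z^n$ are $O(H)$.
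\end{proof}

Fix a large constant $C_0=C_0(n)$. If $Z$ is good and $Q\geq C_0R$, the lemma shows that $s\mapsto s\omega$ is injective on the integer vectors with $|s|\leq H/Q$. For an integer vector $w\neq0$ let $h(w)=|w|/\gcd(w)$ be the length of the primitive vector in its direction.

\begin{lem}\label{lem:count}
Let $C_0R\leq Q\leq H$. In the following $Z$ is good, and $s$ runs over integer vectors with $0<|s|\leq H/Q$.
\begin{enumerate}
\item For each $Z$ and $Y>0$ we have $\displaystyle\sum_{s:\,|s\omega|\leq Y}h(s\omega)^{-1}\ll R^2YH^{2-n}\log H$.
\item We have $\displaystyle\sum_Z\sum_sh(s\omega)^{-1}\ll H^{(n-1)^2+\eps}Q^{1-n}$.
\item If $b\in\Z^n$ has a coordinate $b'$ with $q/\gcd(b',q)=q_1$, then
\[
\sum_Z\ \sum_{s:\,q\mid b\cdot(s\omega)}h(s\omega)^{-1}\ll(qH)^\eps H^{(n-1)^2}\bigl(q_1^{-1}+RH^{-1/2}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $s\omega=gw$ with $g\geq1$ and $w$ primitive. Then $g|w|\ll H^{n-1}$, and $w$ is orthogonal to the independent vectors $s,x_3,\dots,x_n$, so \eqref{eq:perp} applies to $w$. For given $Z$ the pair $(g,w)$ determines $s$.

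The first sum is at most $Y\sum_w|w|^{-2}$, where $w$ lies in the plane lattice $U^\perp\cap\Z^n$. So the first claim follows from (ii).

For $S,W\geq1$ there are $O((SW)^{n-1+\eps})$ pairs of non-zero integer vectors with $|s|\leq S$, $|w|\leq W$ and $s\cdot w=0$. Indeed, if some product $s_iw_i$ is non-zero we fix the other coordinates and use the divisor bound, and otherwise $s$ and $w$ have disjoint non-empty supports. Hence the terms with $W/2<|w|\leq W$ contribute
\[
\ll W^{-1}(H^{n-1}/W)^{n-2}(WH/Q)^{n-1+\eps}
\]
to the second sum. Summing over dyadic $W$ gives the second claim.

In the third sum $g$ is a multiple of $q/\gcd(b\cdot w,q)$. By \eqref{eq:perp} and (ii) the sum is therefore
\[
\ll H^{(n-1)^2}\sum_{H^{1/2}/R\leq|w|\ll H^{n-1}}\frac{\gcd(b\cdot w,q)}{q\,|w|^n}.
\]
The mean of $\gcd(b\cdot w,q)/q$ over $|w|\leq W$ is
\[
\ll\sum_{d\mid q}\frac dq\Bigl(\frac{\gcd(b',d)}d+\frac1W\Bigr)\ll q^\eps\Bigl(\frac1{q_1}+\frac1W\Bigr),
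\]
and another dyadic summation completes the proof.
\end{proof}

\subsection{Theta functions}\label{subsec:theta}

Let $SO(n,n)\leq SL_{2n}(\R)$ be the group of the form $(p,y)\mapsto p\cdot y$ on $\R^n\times\R^n$. Let $G\leq SL_{2n+2}(\R)$ consist of the matrices
\begin{equation}\label{eq:G}
g=\begin{pmatrix}1&\xi&z\\0&M&\xi'\\0&0&1\end{pmatrix},\qquad M\in SO(n,n),
\end{equation}
with a row $\xi$, a column $\xi'$ and a scalar $z$. Let $J_0=\sm01{-1}0$. We let $\iota\sm\alpha\beta\gamma\delta\in SO(n,n)\leq G$ act on the coordinates $(p_1,p_2,y_1,y_2)$ by $\sm{\alpha I}{\beta J_0}{-\gamma J_0}{\delta I}$ and trivially on the others. Thus $a_T$ multiplies $p_1,p_2$ by $T$ and divides $y_1,y_2$ by $T$. As a representation of $SL_2(\R)$ we have $\fg\simeq\bigwedge^2\R^{2n}\oplus\R^{2n}\oplus\R^{2n}\oplus\R$, so \eqref{eq:root} holds.

Fix a smooth compactly supported function $\Phi$ on $\R^{2n}$. For $x=\Gamma g$ put
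\[
\Theta(x)=\sum_{m\in\Z^{2n}}\Phi(\xi+mM)e(z+m\xi'),\qquad\Lambda(x)=\Z^{2n}M.
\]
These depend only on $x$, because $(1,m,0)g=(1,\xi+mM,z+m\xi')$. Let $\nu_Q(x)$ be the number of non-zero vectors of length at most $1/Q$ in $\Lambda(x)$.

\begin{lem}\label{lem:theta}
Let $Q\geq2$.
\begin{enumerate}
\item If $\nu_Q(x)=0$ then $x\in\cC(C_0Q)$.
\item There is a function $f$ on $\Gamma\backslash G$ with
\[
|\Theta-f|\ll Q^n\nu_Q,\qquad|f|\ll Q^n,\qquad|f(xg)-f(x)|\ll Q^n\dist(1,g).
\]
The constants depend only on $n$ and on bounds for $\Phi$, its gradient and its support.
\end{enumerate}
\end{lem}

\begin{proof}
By reduction theory \cite[Th\'eor\`eme 13.1]{Bo}, finitely many rational translates of a Siegel set cover $SO(n,n)$ modulo its integral points. So we may take $M=M_1M_2M_3$, where $M_1$ lies in a fixed finite set of rational matrices, $M_2\in SO(n,n)$ is positive diagonal, and $M_3$ lies in a fixed compact set. If $\nu_Q(x)=0$ then the diagonal entries of $M_2$ are $\gg1/Q$. They come in reciprocal pairs, so $|M|\ll Q$. Reducing $\xi,\xi',z$ modulo $\Gamma$ gives the first claim, as $C_0$ is large.

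The bilinear form $p\cdot y'+p'\cdot y$ is integral on $\Lambda(x)$. So the lattice vectors of length less than $1$ span a totally isotropic subspace, which has dimension at most $n$. It follows that the points of $\xi+\Lambda(x)$ in a fixed ball can be covered by $O(Q^n)$ balls of diameter $1/Q$. Their number, and hence $\Theta(x)$, is
\begin{equation}\label{eq:terms}
\ll Q^n(1+\nu_Q(x)).
\end{equation}
Let $\mu(x)$ be the length of a shortest non-zero vector of $\Lambda(x)$. Put $f=\chi(Q\mu)\Theta$, where $\chi$ is $0$ on $[0,1/2]$, is $1$ on $[1,\infty)$ and is linear in between. The first two bounds follow from \eqref{eq:terms}, used with $Q$ and with $4Q$. For the third we may assume that $\dist(1,g)$ is small and that $\mu(x)>1/(4Q)$. Passing from $x$ to $xg$ then changes $\chi(Q\mu)$, and each of the $O(Q^n)$ relevant terms of $\Theta$, by $O(\dist(1,g))$.
\end{proof}

\section{Twisted averages along unipotent flows}\label{sec:flow}

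We return to the general setting of Theorem \ref{thm:flow}, and may assume that $Q$ is large. The idea is to count, up to a small distance, the pieces of orbit on which $f$ correlates with $e(\lambda t)$. If at scale $T$ there are $T^b$ of them, then at scale $T^2$ there will be at most $(T^2)^{b-1/2}$. After a bounded number of steps none is left.

\subsection{Preliminary observations}

Write $u_t=\exp(tE)$, and let $\mathfrak w$ be an $SL_2(\R)$-invariant complement of $d\iota(\mathfrak{sl}_2)$ in $\fg$. By \eqref{eq:root} it is a sum of trivial and two-dimensional representations. So every $W\in\mathfrak w$ can be written as $W_{-1}+W_0+W_1$ with $W_j\in\fg_j$, and
\begin{equation}\label{eq:linear}
u_{-t}Wu_t=W-t[E,W_{-1}],\qquad|[E,W_{-1}]|\asymp|W_{-1}|.
\end{equation}
Near the identity we have $\dist(1,g)\asymp|g-1|$, and we use the local coordinates
\[
g=\iota(\sigma)\exp(W),\qquad\sigma=\sm\alpha\beta\gamma\delta,\quad W\in\mathfrak w.
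\]
For $T\geq1$ define the left invariant distance $\dist_T(g,g')=\max(\dist(g,g'),\dist(ga_T,g'a_T))$. On $\Gamma\backslash G$ put $\dist_T(y,y')=\inf\{\dist_T(1,g)\mid y'=yg\}$. A set is \emph{$(T,\rho)$-separated} if its points have mutual $\dist_T$ at least $\rho$.

\begin{lem}\label{lem:balls}
Let $T\geq1$, and let $\rho>0$ be less than a small constant.
\begin{enumerate}
\item If $\dist_T(1,g)\leq2\rho$ then the coordinates of $a_T^{-1}ga_T$ are the conjugates of those of $g$. In particular $|\sigma-1|+|W|\ll\rho$ and $\gamma\ll\rho T^{-2}$.
\item For $Y\geq2$, a $(T,\rho)$-separated set of elements $g\in G$ with $|g|,|a_T^{-1}ga_T|\leq Y$ has at most $(Y/\rho)^{O(1)}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Both $g$ and $a_T^{-1}ga_T$ are $1+O(\rho)$, and the logarithm commutes with conjugation. So the component of $\log g$ in $\fg_{-j}$ is $O(\rho T^{-j})$ for $j=1,2$. Hence $a_r^{-1}ga_r=1+O(\rho)$ for all $1\leq r\leq T$, and the first claim follows by continuity in $r$. In the second claim the pairs $(g,a_T^{-1}ga_T)$ have mutual Euclidean distance $\gg\rho Y^{-N}$.
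\end{proof}

\subsection{Shearing}

\begin{lem}\label{lem:shear}
Let $f,\lambda,Q$ be as in Theorem \ref{thm:flow}, $\rho$ as in Lemma \ref{lem:balls}, $P\geq1$ and $y\in\Gamma\backslash G$. Let $y_i=yg_i$ be $(P,\rho)$-separated points, where $g_i=\iota(\sigma_i)\exp(W^i)$ and
\begin{equation}\label{eq:tube}
|\sigma_i-1|+|W^i|\leq Q^{-3},\qquad|\gamma_i|+|W^i_{-1}|\leq Q^{-3}P^{-1}.
\end{equation}
Assume that for each $i$ there is an interval $I_i\subset[-P,P]$ with
\[
\Bigl|\int_{I_i}f(y_iu_t)e(-\lambda t)\,dt\Bigr|\geq P/Q.
\]
Then there are at most $(Q/\rho)^{O(1)}$ points $y_i$.
\end{lem}

\begin{proof}
Let $m_i(t)=(\alpha_it+\beta_i)/(\gamma_it+\delta_i)$. We have
\[
\sigma_i\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}1&m_i(t)\\0&1\end{pmatrix}\begin{pmatrix}(\gamma_it+\delta_i)^{-1}&0\\\gamma_i&\gamma_it+\delta_i\end{pmatrix}.
\]
With \eqref{eq:linear} and \eqref{eq:tube} this shows that $g_iu_t=u_{m_i(t)}(1+O(Q^{-3}))$ for $|t|\leq P$. So in this range $f(y_iu_t)=F(m_i(t))+O(Q^{-2})$, where $F(\tau)=f(yu_\tau)$, and $m_i'(t)=1+O(Q^{-3})$. Let $\chi_i(\tau)=e(\lambda m_i^{-1}(\tau))$ on $m_i(I_i)$, and $\chi_i=0$ elsewhere. A change of variables gives, in $L^2[-2P,2P]$,
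\begin{equation}\label{eq:large}
|\langle F,\chi_i\rangle|\geq P/(2Q).
\end{equation}

Put $\Delta_{ik}=|\alpha_i-\alpha_k|+P|\gamma_i-\gamma_k|$. The derivative of $m_i^{-1}-m_k^{-1}$ is $(\alpha_i-\gamma_i\tau)^{-2}-(\alpha_k-\gamma_k\tau)^{-2}$. On $[-2P,2P]$ it has a bounded number of intervals of monotonicity, and its absolute value is comparable to $|(\alpha_i-\alpha_k)-(\gamma_i-\gamma_k)\tau|$. This is at least $Q^{-3}\Delta_{ik}$ outside an interval of length $O(PQ^{-3})$. Since $|\lambda|\geq1/Q$, the first derivative test gives
\[
\langle\chi_i,\chi_k\rangle\ll PQ^{-3}+Q^4/\Delta_{ik}.
\]
Take a maximal set of indices with mutual $\Delta_{ik}\geq Q^7/P$, and let $l$ be its size. By \eqref{eq:large} and the Cauchy--Schwarz inequality $(lP/Q)^2\ll P(lP+l^2PQ^{-3})$, so that $l\ll Q^2$.

It remains to count, for a fixed $i$, the $k$ with $\Delta_{ik}<Q^7/P$. For these the lower left entry of $\sigma_i^{-1}\sigma_k$ is
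\[
\alpha_i(\gamma_k-\gamma_i)-\gamma_i(\alpha_k-\alpha_i)\ll Q^7P^{-2}.
\]
By \eqref{eq:tube} the element $g=g_i^{-1}g_k=\exp(-W^i)\iota(\sigma_i^{-1}\sigma_k)\exp(W^k)$ therefore satisfies $|g|,|a_P^{-1}ga_P|\leq Q^{O(1)}$. The second part of Lemma \ref{lem:balls} finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:flow}}

By Lemma \ref{lem:balls} there is an integer $C_1$ such that a $(T,\rho)$-separated subset of $\cC(Q)$ has at most $(QT/\rho)^{C_1}$ points. We put
\[
J=2C_1+3,\qquad\rho=Q^{-J-N-5},\qquad T_0=\lceil Q^{C_2}\rceil,\qquad T_{j+1}=T_j^2,
\]
where the constant $C_2$ is chosen below. We take $C$ so large that $Q^C\geq QT_J$. At the cost of $O(1/Q)$ we may then assume that $L$ is a multiple of $T_J$. Call $t\in[0,L)$ \emph{regular} if $xu_ta_T\in\cC(Q)$ for $T=1,T_0,\dots,T_J$, and let $L'$ be the measure of the set of irregular $t$. Write $F_\lambda(t)=f(xu_t)e(-\lambda t)$.

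The intervals $[iT_j,(i+1)T_j)\subset[0,L)$, $i\in\Z$, are said to have level $j$. An interval of level $0$ is \emph{active} if a proportion at least $1/Q$ of its points is regular. An interval $I$ of level $j+1$ is active if a proportion at least $1/Q$ of its subintervals of level $j$ is active, and in addition
\begin{equation}\label{eq:active}
\Bigl|\int_IF_\lambda\Bigr|\geq T_{j+1}/Q.
\end{equation}
If $I$ is inactive of level $j+1$, then $|\int_IF_\lambda|$ is at most $T_{j+1}/Q$ plus the sum of $|\int_{I'}F_\lambda|$ over its inactive subintervals $I'$ of level $j$. By induction
\[
\sum_{I\text{ inactive of level }j}\Bigl|\int_IF_\lambda\Bigr|\leq(j+1)L/Q+L'.
\]
So it suffices to show that there is no active interval of level $J$.

Let $S_j$ be the set of regular $t$ that lie in active intervals of all levels $0,\dots,j$. Again by induction,
\begin{equation}\label{eq:dense}
\meas(S_j\cap I)\geq Q^{-j-1}T_j\qquad\text{if $I$ is active of level $j$.}
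\end{equation}
Let $E_j=\{xu_t\mid t\in S_j\}$, so that $E_{j+1}\subset E_j\subset\cC(Q)$. Let $n_j$ be the largest size of a $(T_j,\rho)$-separated subset of $E_j$.

\begin{lem}\label{lem:step}
For $0\leq j<J$ we have $n_{j+1}\leq Q^{O(1)}n_j^2/T_j^2$, with an exponent that does not depend on $C_2$.
\end{lem}

\begin{proof}
Write $T=T_j$, and let $\Sigma\subset E_{j+1}$ be a $(T^2,\rho)$-separated set of size $n_{j+1}$. For $y\in\Sigma$ choose $t_y\in S_{j+1}$ with $y=xu_{t_y}$, and let $I_y$ be the interval of level $j+1$ that contains $t_y$. Consider the pairs $(y,t)$ with
\[
y\in\Sigma,\qquad t_y+t\in S_{j+1}\cap I_y,\qquad|t|\geq\tfrac14Q^{-j-2}T^2.
\]
With respect to counting measure times Lebesgue measure they form a set of measure at least $\frac12Q^{-j-2}T^2n_{j+1}$, by \eqref{eq:dense}. Partition $E_j$ into $n_j$ measurable cells, in each of which any two points have $\dist_T$ less than $2\rho$. Label $(y,t)$ by the cell of $y$, the cell of $yu_t$, and the integer part of $t/(\rho T^2)$. There are $O(n_j^2/\rho)$ labels. So it is enough to prove that the pairs with a given label have measure at most $Q^{O(1)}$.

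Fix one such pair $(y,t)$, and let $(y',t')$ be any other. Then
\[
y'=yg,\qquad y'u_{t'}=yu_tg',\qquad\dist_T(1,g),\ \dist_T(1,g')<2\rho,
\]
where we choose $g$ depending only on $y'$. Put $\tilde g=a_T^{-1}ga_T$, $\tilde g'=a_T^{-1}g'a_T$, $\tau=t/T^2$ and $\tau'=t'/T^2$. Then $|\tau|,|\tau'|\leq1$ and $|\tau-\tau'|\leq\rho$. Since $t_y$ is regular, $ya_T=\Gamma g_1$ with $|g_1|\leq Q$. Now $\Gamma g_1\tilde gu_{\tau'}=\Gamma g_1u_\tau\tilde g'$, so the matrix
\[
g_1\,\tilde gu_{\tau'}(u_\tau\tilde g')^{-1}g_1^{-1}=1+O(Q^N\rho)
\]
is integral and therefore equals $1$. Thus $\tilde g'=u_{-\tau}\tilde gu_{\tau'}$. If $(\tilde\sigma,\tilde W)$ are the coordinates of $\tilde g$, then $\sm1{-\tau}01\tilde\sigma\sm1{\tau'}01=1+O(\rho)$ and $u_{-\tau'}\tilde Wu_{\tau'}=O(\rho)$, so these are the coordinates of $\tilde g'$. We conjugate back, using Lemma \ref{lem:balls} and \eqref{eq:linear}. The coordinates $(\sigma,W)$ of $g$ and $(\sigma',W')$ of $g'$ then satisfy
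\begin{equation}\label{eq:two-times}
\sigma'=\sm1{-t}01\sigma\sm1{t'}01,\qquad W'=W-t'[E,W_{-1}].
\end{equation}

The second equation gives $W_{-1}\ll\rho/|t'|\ll\rho Q^{J+1}T^{-2}$. Together with Lemma \ref{lem:balls} this shows that $g$ satisfies \eqref{eq:tube} with $P=T^2$. By \eqref{eq:active} we can apply Lemma \ref{lem:shear} with the intervals $I_{y'}-t_{y'}$. Hence there are at most $Q^{O(1)}$ possibilities for $y'$.

The upper right entry of the first equation in \eqref{eq:two-times} gives $(\alpha-t\gamma)t'+\beta-t\delta\ll\rho$, and here $\alpha-t\gamma=1+O(\rho)$. So for each $y'$ the time $t'$ is confined to an interval of length $O(\rho)$. This proves the lemma.
\end{proof}

Now choose $C_2$ so large that $n_0\leq T_0^{C_1+1}$ and $n_{j+1}\leq n_j^2/T_j$ for $j<J$. By induction $n_j\leq T_j^{C_1+1-j/2}$, and so $n_J<1$. Thus $S_J$ is empty, and by \eqref{eq:dense} there is no active interval of level $J$. Theorem \ref{thm:flow} is proved. \qed

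\section{The proofs of the bounds}\label{sec:bounds}

Theorem \ref{thm:two} gives Theorem \ref{thm:main} with $\delta_2=1/2$, so let $n\geq3$. We put
\[
R=\min(H,q_B)^{\delta_n},
\]
where $\delta_n>0$ is sufficiently small, and we may assume that $R$ is large. The number $q_B$ is the least common multiple of the numbers $q/\gcd(b',q)$, where $b'$ runs over the entries of $B$. So one of these, say $q_1$, is at least $q_B^{1/n^2}$. After permuting the rows of $X$ and $B$ and the columns of $A$, we may assume that the corresponding entry lies in the row $b_3$.

\subsection{From the determinant to a flow}

There are $O(H^{n^2}/R)$ matrices in $\cB$ with $|\det X|<(H/R)^n$. Indeed, let $d_j$ be the leading principal minors, with $d_0=1$. There is a first $j$ with $|d_j|<(H/R)|d_{j-1}|$, and given the other entries this leaves $O(H/R)$ values for the $j$-th diagonal entry. We discard these matrices, and by Lemma \ref{lem:good} also those for which $Z=(x_3,\dots,x_n)$ is not good.

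Next we apply \eqref{eq:smooth} to the entries of $r=x_1$ and $s=x_2$. This introduces fixed Schwartz weights $\varphi_1(r/H)$ and $\varphi_2(s/H)$. We choose them so that $\varphi_2$ and $\hat\varphi_1(y)=\int\varphi_1(x)e(x\cdot y)\,dx$ have compact support. For fixed $v$ and $Z$ the phase is, by \eqref{eq:adj} and up to a constant,
\[
r\cdot(s\Omega)+r\cdot\ell+s\cdot\ell',\qquad\Omega=\frac{\bar v}q\sum_{i=3}^n\omega_{Z_i}.
\]
Here $Z_i$ is $Z$ with $x_i$ replaced by $b_i$, and the values of $\ell,\ell'\in\R^n$ will not matter. Therefore
\begin{equation}\label{eq:reduction}
K_n(A,B;q;\cB)\ll\frac{H^{n^2}}R+H^\eps\sum_{Z\text{ good}}\ \sum_{(H/R)^n\leq|v|\leq n!H^n}\ \sup_{\ell,\ell'}|S(v,Z)|,
\end{equation}
where
\[
S(v,Z)=\sum_{r\cdot(s\omega)=v}\varphi_1(r/H)\varphi_2(s/H)e\bigl(r\cdot(s\Omega)+r\cdot\ell+s\cdot\ell'\bigr).
\]
Detecting the equation by an integral and applying Poisson summation in $r$ we get
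\[
S(v,Z)=H^n\int_0^1e(-v\theta)\sum_{s,k\in\Z^n}\varphi_2(s/H)\,\hat\varphi_1\bigl(H(s(\theta\omega+\Omega)+k+\ell)\bigr)e(s\cdot\ell')\,d\theta.
\]

Choose an orthogonal matrix $O$ with $O^{-1}\omega O=D\sm{J_0}000$. Let $x_\theta\in\Gamma\backslash G$ be the point given by \eqref{eq:G} with
\[
M=\begin{pmatrix}I&\theta\omega+\Omega\\0&I\end{pmatrix}\begin{pmatrix}H^{-1}O&0\\0&HO\end{pmatrix},\qquad\xi=(0,H\ell O),\qquad\xi'=(\ell',0)^t,\qquad z=0.
\]
Note that $M\in SO(n,n)$ because $\theta\omega+\Omega$ is antisymmetric. We have $x_\theta=x_0u_{L\theta}$ with $L=H^2D$. With $\Phi(p,y)=\varphi_2(pO^{-1})\hat\varphi_1(yO^{-1})$ we obtain
\begin{equation}\label{eq:S-theta}
S(v,Z)=H^n\int_0^1\Theta(x_0u_{L\theta})e(-v\theta)\,d\theta.
\end{equation}
This is a twisted average of length $L\geq H^2$ and frequency $\lambda=v/L$, and $|\lambda|\gg R^{-n}$.

\subsection{Short vectors}

The vectors of $\Lambda(x_\theta a_T)$ are $(s,k)Ma_T$ with $s,k\in\Z^n$. We call $(s,k)\neq0$ \emph{short} at $\theta$ if this vector has length at most $1/Q$.

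\begin{lem}\label{lem:short}
Let $Z$ be good, $C_0R\leq Q\leq H$ and $1\leq T\leq H$.
\begin{enumerate}
\item If $(s,k)$ is short at $\theta$, then $0<|s|\leq H/Q$, $|s\omega|\leq DH/(QT)$, the vector $k$ is determined by $s$ and $\theta$, and
\begin{equation}\label{eq:key}
\|\bar v\,b_3\cdot(s\omega)/q\|\ll1/Q.
\end{equation}
\item For each such $s$, the set of $\theta\in[0,1]$ at which some $(s,k)$ is short has measure $O\bigl(T/(HQ\,h(s\omega))\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y=s(\theta\omega+\Omega)+k$. The components of $s$ in $U$ and $U^\perp$ have lengths at most $H/Q$ and $H/(QT)$. Those of $y$ have lengths at most $1/(HQ)$ and $T/(HQ)$. Also $|s|\leq H/Q$ and $|y|\leq T/(HQ)<1/2$. So $k$ is determined by $s$ and $\theta$, and $s=0$ would force $k=0$. Moreover
\begin{equation}\label{eq:dots}
y\cdot s\ll Q^{-2},\qquad y\cdot x_i\ll Q^{-1}\quad(3\leq i\leq n).
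\end{equation}
A determinant with two equal rows vanishes, so
\[
y\cdot x_3=k\cdot x_3+\frac{\bar v}q\det(x_3,s,b_3,x_4,\dots,x_n)=k\cdot x_3-\frac{\bar v}q\,b_3\cdot(s\omega).
\]
This gives \eqref{eq:key} and completes the first part.

Write $s\omega=gw$ with $g\geq1$ and $w$ primitive. Suppose that $(s,k')$ is short at $\theta'$, and define $y'$ accordingly. Then $y-y'=(\theta-\theta')gw+k-k'$. By \eqref{eq:dots} the integers $(k-k')\cdot s$ and $(k-k')\cdot x_i$ are $O(1/Q)$, hence zero. So $k-k'\in\Z w$ and $\|g(\theta-\theta')\|\leq2T/(HQ|w|)$. The second part follows.
\end{proof}

Combining this with the first part of Lemma \ref{lem:count} we get, under the same assumptions,
\begin{equation}\label{eq:nondiv}
\meas\{\theta\in[0,1]\mid\nu_Q(x_\theta a_T)\neq0\}\ll\frac T{HQ}\cdot\frac{DH}{QT}\cdot R^2H^{2-n}\log H\ll\frac{R^2\log H}{Q^2}.
\end{equation}

\subsection{Bounding $K_n(A,B;q;\cB)$}

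\begin{proof}[The proof of Theorem \ref{thm:main}]
Let $Q=C_0R$. In \eqref{eq:S-theta} write $\Theta=f+(\Theta-f)$, with $f$ from Lemma \ref{lem:theta}.

We apply Theorem \ref{thm:flow} with the parameter $Q'=C_0Q^{n+1}$ to a small constant multiple of $Q^{-n}f$. We have $|\lambda|\geq1/Q'$, and $(Q')^C\leq H\leq L$ if $\delta_n$ is small. By Lemma \ref{lem:theta}, the point $x_\theta a_T$ lies in $\cC(Q')$ unless $\nu_{Q^{n+1}}(x_\theta a_T)\neq0$. So \eqref{eq:nondiv}, used with $Q^{n+1}$ in place of $Q$, gives
\[
\int_0^1f(x_\theta)e(-v\theta)\,d\theta\ll Q^n\Bigl(\frac1{Q^{n+1}}+\frac{R^2\log H}{Q^{2n+2}}\Bigr)\ll\frac{\log H}R.
\]
There are $O(H^{n^2-n})$ pairs $(v,Z)$. Hence the contribution of $f$ to \eqref{eq:reduction} is $O(H^{n^2+\eps}/R)$.

The contribution of $\Theta-f$ to $S(v,Z)$ is, by Lemmas \ref{lem:theta} and \ref{lem:short} with $T=1$,
\[
\ll H^nQ^n\int_0^1\nu_Q(x_\theta)\,d\theta\ll(HQ)^{n-1}\sum_sh(s\omega)^{-1}.
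\]
The last sum is over the $s$ with $0<|s|\leq H/Q$ that satisfy \eqref{eq:key}. This bound is independent of $\ell$ and $\ell'$, and it depends on $v$ only through \eqref{eq:key}. We sum over $v$ first. By Lemma \ref{lem:inv} there are $O((qH)^\eps H^n/Q)$ values of $v$ satisfying \eqref{eq:key}, unless $q$ divides $b_3\cdot(s\omega)$, in which case there are $O(H^n)$. By the last two parts of Lemma \ref{lem:count} the total over $v$ and $Z$ is
\[
\ll(qH)^\eps(HQ)^{n-1}H^{n+(n-1)^2}\Bigl(\frac1{Q^n}+\frac1{q_1}+\frac R{H^{1/2}}\Bigr)\ll(qH)^\eps H^{n^2}\Bigl(\frac1R+\frac{R^{n-1}}{q_1}+\frac{R^n}{H^{1/2}}\Bigr).
\]
For $\delta_n\leq n^{-3}$ the first term dominates, since $q_1\geq q_B^{1/n^2}$. Thus \eqref{eq:reduction} is $O((qH)^\eps H^{n^2}/R)$, as claimed.
\end{proof}

\subsection{Equidistribution}

\begin{proof}[The proof of Corollary \ref{cor:equi}]
We first count the points of $\cX$ in a box $\cB\subset(0,H]^{n\times n}$. For squarefree $d\mid q$ let $\varrho(d)\leq\prod_{p\mid d}(2/p)$ be the proportion of matrices modulo $d$ with determinant $0$. We claim that
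\[
\#\{X\in\cB\cap\Z^{n\times n}\mid \det X\equiv0\ (\mathrm{mod}\ d)\}=\varrho(d)\vol\cB+O(q^\eps H^{n^2-1/2}).
\]
For $d\leq H$ this follows by splitting into residue classes. If $d>H$ then $d$ has a divisor between $H^{1/2}$ and $H$, or a prime factor $p>H$. In the first case the left side is $O(q^\eps H^{n^2-1/2})$ by what was just said. In the second it is at most $nH^{n^2-1}$, because $\det$ is a non-zero polynomial of degree $n$ modulo $p$. This proves the claim. M\"obius inversion now gives
\[
\#(\cX\cap\cB)=\frac{\#GL_n(\Z/q\Z)}{q^{n^2}}\vol\cB+O(q^\eps H^{n^2-1/2}),
\]
and the density on the right is $\gg q^{-\eps}$.

Apply the Erd\H os--Tur\'an--Koksma inequality to the points $X^{-1}/q$, $X\in\cX\cap\cB$, with the frequencies $B\neq0$ whose entries are at most $H^{1/2}$ in absolute value. These have $q_B\geq H^{1/2}$. By Theorem \ref{thm:main}, the number of points in any box $\cB'\subset[0,1]^{n\times n}$ is $\#(\cX\cap\cB)\vol\cB'+O(q^\eps H^{n^2-\delta_n/2})$. Since $q\leq H^{1/\kappa}$, the first part follows.

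For prime $q$ the number of representations of a matrix $Y$ is
\[
q^{-n^2}\sum_{B\bmod q}K_n\bigl(0,B;q;[1,H]^{n\times n}\bigr)^k\,\psi(-YB/q).
\]
The term $B=0$ gives the main term. For all other $B$ Theorem \ref{thm:main} bounds $K_n$ by $O(q^{-\kappa\delta_n/2}\#\cX)$. So the relative error is $O(q^{n^2-k\kappa\delta_n/2})=O(q^{-1/2})$.
\end{proof}

\end{document}
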